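# Finite Containment of Path Queries under Recursive SHACL

Claude

*Autonomous unpublished manuscript*

## Abstract

A SHACL document describes the finite graphs on which queries will be evaluated. We study whether, on all such graphs, every answer to one query is an answer to another. Shapes may be recursive, under the well-founded semantics, and may use inverse roles and counting. For unions of conjunctive two-way regular path queries, we prove that the problem is 2ExpTime-complete. It remains decidable when the containing query nests conjunction and transitive closure arbitrarily. This settles finite containment of graph queries modulo $\mathcal{ALCIQ}$ schemas, previously solved only under restrictions, and finite query entailment in $\mathcal{SHIQ}$. The proof translates documents and queries into a counting logic whose nodes carry rational ranks. A separation theorem for free groups controls the long cycles that finite graphs cannot avoid, and linear programming over ordered tuples decides the resulting logic.

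## 1 Introduction

Graph data is queried by navigation and described by constraints. For RDF, the standard constraint language is SHACL. Its shapes restrict the number and kind of neighbours of a node, in either direction of an edge, and may refer to each other recursively. The well-founded semantics (Okulmus and Šimkus 2024) gives a recursive document a single meaning on each graph.

Oudshoorn, Ortiz and Šimkus (2026) studied implication between such documents. For shapes in the description logic $\mathcal{ALCIO}$, they proved it undecidable under the supported and stable semantics, and decidable under the well-founded one. Their motivation is automatic transformation and optimisation, and they name counting and Datalog-style rules as the next steps.

A basic task in optimisation is *query containment*: on all data satisfying the constraints, is every answer to one query an answer to another? If infinite graphs are admitted, tree automata solve such problems. But data graphs are finite, and this changes the answer. Counting with inverse roles forces relations between the sizes of classes, and it forces paths to close into cycles. A path query detects these cycles however long they are. To our knowledge, all earlier procedures give up either general path queries or the combination of inverse roles and counting, even for constraints without recursion.

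We show that neither restriction is needed. Finite containment of conjunctive two-way path queries modulo recursive SHACL with inverse roles and counting is 2ExpTime-complete. The containing query may even be a regular query, with decidability preserved.

The proof uses ranks on nodes for two purposes. They certify the well-founded model, and they locate the cycles a query can exploit. If a query automaton takes a step without increasing its rank, we let it take that step backwards as well. We prove that these backward steps account for all matches that cannot be removed by passing to a finite cover of the graph. What remains is a system of local counting and order conditions, which we solve by linear algebra.

## 2 Preliminaries

**Data Graphs.** A *data graph* $\mathcal G$ has a finite nonempty set of nodes. It interprets finitely many concept names as sets of nodes and role names as binary relations. The concept name $\top$ holds everywhere, and distinct individuals denote distinct nodes. A *role* is a role name or its inverse. The *link* of $(a,b)$ is the set of roles that hold from $a$ to $b$. If it is nonempty, $b$ is a *neighbour* of $a$ and $\{a,b\}$ is an *edge*. We allow $a=b$.

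**Shape Constraint Language (SHACL).** A constraint set $\mathcal C$ has one constraint $s\gets\mathcal C(s)$ for each of its shape names. We use the usual normal form, in which $\mathcal C(s)$ is one of
$$A,\qquad \neg s',\qquad s'\wedge s'',\qquad s'\vee s'',\qquad \exists^{\ge n}R.s',\qquad \forall^{n}R.s'.$$
Here $R$ is a finite set of roles, read as their union, and $n$ is written in binary. The last two expressions say that at least $n$, respectively all but at most $n$, of the $R$-neighbours satisfy $s'$. Upper bounds are expressed by negation. We call this language $\mathcal{ALCIQ}$ SHACL.

A *target* $(\ell,s)$ consists of an individual, concept name or role $\ell$ and a shape name $s$. It selects the node $\ell$, the members of $\ell$, or the nodes with an $\ell$-neighbour, respectively. A *document* is a constraint set together with a set of targets.

**Well-founded Semantics.** Let $S$ be a set of literals $s(a)$ and $\neg s(a)$. Put
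$$\lfloor s\rfloor_S=\{a: s(a)\in S\},\qquad \lceil s\rceil_S=\{a:\neg s(a)\notin S\},$$
$$\lfloor\neg s\rfloor_S=\{a:\neg s(a)\in S\},\qquad \lceil\neg s\rceil_S=\{a: s(a)\notin S\}.$$
The other constructors have their ordinary meaning, applied separately to lower and upper bounds. As $S$ grows, $\lfloor\cdot\rfloor_S$ grows and $\lceil\cdot\rceil_S$ shrinks.

For a set $U$ of atoms, let $\neg U$ be the set of their negations. We call $U$ *unfounded* for $S$ if $a\notin\lceil\mathcal C(s)\rceil_{S\cup\neg U}$ for all $s(a)\in U$. Let $W(S)$ consist of all $s(a)$ with $a\in\lfloor\mathcal C(s)\rfloor_S$ and the negations of all members of unfounded sets. The *well-founded model* $\mathit{WF}$ is the least fixed point of the monotone operator $W$. A graph *validates* a document if $s(a)\in\mathit{WF}$ whenever a target $(\ell,s)$ selects $a$.

**Path Queries.** A *path automaton* is a nondeterministic automaton with one initial and one final state. A letter is either a role, which moves along an edge, or a test at the current node $a$. A test checks the presence or absence of a concept name at $a$, or of an atom $s(a)$ in $\mathit{WF}$. A *position* is a pair of a node and a state. Transitions induce *steps* between positions, and sequences of steps are *walks*. The automaton accepts $(a,b)$ if a walk leads from $a$ in the initial state to $b$ in the final state.

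A *C2RPQ* is a conjunction of atoms $\mathbf A(u,u')$, where $\mathbf A$ is a path automaton and $u,u'$ are variables or individuals. Its non-free variables are existentially quantified. A *UC2RPQ* is a union of C2RPQs. A *regular query* (Reutter, Romero and Vardi 2017) is a finite sequence of UC2RPQs in which automata may use earlier binary queries, and their inverses, as letters. The last query gives the answers.

**Example.** Consider the document with target $(A,s)$ and, before normalisation, the constraint
$$s\gets \exists^{\ge1}r.A\ \wedge\ \neg\exists^{\ge2}r^-.\top .$$
In a finite valid graph, follow $r$-edges inside $A$ until a node repeats. That node must be the starting node, since otherwise it has two predecessors. Hence $A(x)$ is contained in $r^+(x,x)$. The containment fails on an infinite ray. It also fails on finite graphs if the counting condition is dropped.

## 3 Static Analysis of SHACL Specifications and Queries

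We consider three problems. All of them range over finite graphs containing the individuals mentioned in the input.

- **Containment modulo a document.** Given a document and queries $P,Q$ with the same free variables, is every answer to $P$ an answer to $Q$ in all valid graphs?
- **Finite entailment.** Given a document, a finite set of facts and a Boolean query $Q$, does $Q$ match in every valid graph containing the facts?
- **Implication with query constraints.** A *query constraint* is a Boolean UC2RPQ that must have no match, in the style of SHACL's SPARQL-based constraints. Given two documents with such constraints, does every graph validating the first validate the second?

The last two are special cases of the first. For entailment, let $P$ be the conjunction of the facts. For implication, rename the shapes apart and use both constraint sets with the targets of the first document. Let $P$ describe a violation of the second document, and let $Q$ be the union of the query constraints of the first.

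Over unrestricted models, path query entailment is 2ExpTime-complete for very expressive description logics (Calvanese, Eiter and Ortiz 2014). For finite models, Pratt-Hartmann (2009) handled counting and inverse roles, but only conjunctive queries without paths. Gogacz, Ibáñez-García and Murlak (2018) treated transitive roles in $\mathcal{SOI}$, $\mathcal{SOF}$ and $\mathcal{SIF}$. Gogacz et al. (2020) treated transitive closure of single roles, keeping inverse roles and counting apart. Boneva et al. (2023) treated Horn schemas and acyclic containing queries.

The closest result is due to Gutiérrez-Basulto et al. (2024). They solve containment for one-way queries and schemas that do not mix inverse roles with counting, and for two-way queries under further restrictions on queries and schemas.

**Theorem 1.** *Containment of a UC2RPQ in a regular query, modulo an $\mathcal{ALCIQ}$ SHACL document, is decidable over finite graphs under the well-founded semantics. If the containing query is a UC2RPQ, the problem is 2ExpTime-complete.*

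## 4 Ranked Counting Logic

A *ranked graph* is a data graph with finitely many functions from its nodes to $\mathbb Q$, called *ranks*. A *node test* is a Boolean combination of atoms $A(x)$ and $f(x)<g(x)$. An *edge test* $\theta(x,y)$ is a Boolean combination of atoms $A(u)$, $r(x,y)$ and $f(u)<g(v)$, with $u,v\in\{x,y\}$, conjoined with a disjunction of role atoms $r(x,y)$. Thus an edge test holds only between neighbours, and adding edges of a fresh role does not affect it.

A *local sentence* has the form $\forall x\,\beta(x)$, where $\beta$ is a Boolean combination of node tests and counting formulas $\exists^{\ge n}y\,\theta(x,y)$. Local sentences are closed under conjunction and can impose conditions on all edges.

From now on, path automata may use node tests and edge tests as letters. Over finite graphs, local sentences with fresh symbols express the following two properties.

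- *The automaton accepts no pair.* Select a set of positions that contains all initial positions, is closed under steps, and contains no final position.
- *From every node in $A$, an accepting walk leads to a node in $B$.* Select a set of positions containing the initial positions over $A$. Require that each selected position is a final position over $B$ or steps to a selected position of smaller rank.

A *cover* is a map $h:\mathcal G'\to\mathcal G$ such that $a$ and $h(a)$ have the same concept names and ranks, and $h$ maps the neighbours of $a$ bijectively onto those of $h(a)$, preserving links. A local sentence true in $\mathcal G$ is true in $\mathcal G'$. Walks, and matches of queries without individuals, project from $\mathcal G'$ to $\mathcal G$. If $\mathcal G$ is connected, $h$ is onto.

We prove the following in Section 6.

**Theorem 2.** *Given a local sentence and a concept name $A$, one can decide in exponential time whether the sentence has a finite model with a node in $A$.*

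## 5 Translating SHACL and Queries into Ranked Counting Logic

We eliminate the document, then the contained query, and finally the containing query.

**Documents.** Two families of ranks suffice to determine the well-founded model.

**Proposition 3.** *From $\mathcal C$ one can compute in polynomial time a local sentence $\Phi_{\mathcal C}$, using fresh concept names $T_s$ and further fresh symbols, with the following properties. Every data graph expands to a model of $\Phi_{\mathcal C}$. In every finite model, $T_s$ holds at $a$ iff $s(a)\in\mathit{WF}$.*

*Proof.* Represent a set $S$ of literals by concept names $T_s$ and $\bar T_s$. Use ranks to give each literal a *stage* and each atom a *height*. Require the following.

1. If $s(a)\in S$, then $a\in\lfloor\mathcal C(s)\rfloor_{S'}$, where $S'$ consists of the literals in $S$ of smaller stage.
2. If $\neg s(a)\in S$, then $a\notin\lceil\mathcal C(s)\rceil_{S'}$, where $S'$ consists of the literals in $S$ of smaller stage and the negative ones of equal stage.
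3. If $a\in\lfloor\mathcal C(s)\rfloor_S$, then $s(a)\in S$.
4. If $\neg s(a)\notin S$, then $a\in\lceil\mathcal C(s)\rceil_{S\cup\neg X}$, where $X$ consists of the atoms of height at least that of $s(a)$.

Each condition inspects only $a$ and its neighbours, and is a local sentence.

Conditions 1 and 2 give $S\subseteq\mathit{WF}$ by induction on stages, since the negative literals of one stage come from a set that is unfounded for the earlier literals. Next, suppose that an unfounded set $U$ for $S$ contains an atom whose negation is not in $S$. Choose such an atom of least height. Then $S\cup\neg U\subseteq S\cup\neg X$, so condition 4 contradicts unfoundedness. With condition 3, this gives $W(S)\subseteq S$, and hence $\mathit{WF}\subseteq S$.

Conversely, let $S=\mathit{WF}$. The rounds in which iterating $W$ adds the literals are suitable stages, and condition 3 holds. Assign increasing heights, one at a time, to the atoms whose negations are not in $S$. While the set $X$ of remaining atoms is nonempty, it is not unfounded. So one of its members satisfies condition 4 and can be taken next. ∎

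Call a triple $(\Phi,P,Q)$ *satisfiable* if some finite model of the local sentence $\Phi$ has a match of $P$ and no match of $Q$.

**Proposition 4.** *From an instance of containment one can compute in polynomial time a list of triples such that containment fails iff some triple is satisfiable. In each triple, $P$ is a connected Boolean C2RPQ and $Q$ is Boolean. Both use only roles and concept tests and mention no individuals.*

*Proof.* Take one triple for each disjunct $P$ of the contained query. Start from $\Phi_{\mathcal C}$, add the targets on concept names and roles, and replace shape tests by tests of $T_s$.

For every individual and every free variable $u$, introduce a concept name $M_u$. Require $M_a$ and $M_b$ to be disjoint for distinct individuals. In $P$, make each such $u$ an existential variable and add the atom $M_u(u)$. Add $T_s(a)$ for each target $(a,s)$. In $Q$, likewise replace each occurring $u$ by an existential variable that must lie in $M_u$. Finally, connect the variables of $P$ by atoms of a fresh role.

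A counterexample satisfies a triple once we make each $M_u$ a singleton and add the fresh edges. Conversely, given a graph satisfying a triple, name the nodes in a match of $P$ by the corresponding individuals. The graph is valid, because shapes do not mention individuals. If the matched tuple were an answer to the original $Q$, the modified $Q$ would have a match. ∎

**The Contained Query.** A match of $P$ may contain cycles, which local sentences cannot prescribe. We show that few edges need to be cut to remove them. The first step is Stallings' (1983) folding and completion of graphs; Boneva et al. (2023) also use sparse matches.

**Proposition 5.** *From a triple as in Proposition 4 one can compute in exponential time a list of pairs $(\Phi',Q')$ with the following property. The triple is satisfiable iff, for some pair, $\Phi'$ has a finite model with a node in $\mathit{Core}$ and no match of $Q'$. Each $Q'$ has polynomial size and is a UC2RPQ if $Q$ is.*

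*Proof.* Let $\mathcal G$ satisfy the triple, and let $P$ have $c$ atoms. Take a node for each variable. For each atom, add a fresh path copying its witnessing walk, or identify its ends if the walk uses no edge. The resulting graph $\mathcal K$ is connected and maps to $\mathcal G$. Its number of edges minus its number of nodes is at most $c-1$.

Whenever two neighbours of a node of $\mathcal K$ have the same image, identify them. This removes one node and at least one edge. In the end, the map is injective on the neighbours of each node, and $\mathcal K$ consists of a spanning tree and at most $c$ *extra edges*. Give $\mathcal K$ the concept names, ranks and links of its image.

Add nodes so that the fibres over all nodes of $\mathcal G$ have equal size. Over each edge of $\mathcal G$, the edges of $\mathcal K$ form a partial matching. Complete it to a perfect matching; over a loop, do so by giving the unmatched nodes loops. We obtain a finite cover $\mathcal G'\supseteq\mathcal K$. It satisfies $\Phi$, has no match of $Q$, and has a match of $P$ within $\mathcal K$.

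Let $O$ consist of the images of the variables and the ends of the extra edges. The *skeleton* records $O$ as an abstract set, the map from variables to $O$, and the extra edges with their links. There are exponentially many possible skeletons. We construct a pair for each.

Introduce concept names $I_o$ for $o\in O$, called *marks*, and a symmetric role $\kappa$ for the edges of $\mathcal K$. Add $\kappa$ to the links in the skeleton. Let $\Phi^+$ extend $\Phi$ by saying, for each atom of $P$, that from every node with its source mark an accepting walk along $\kappa$-edges leads to a node with its target mark.

The sentence $\Phi'$ describes the graph without the extra edges. It says:

1. The role $\kappa$ is symmetric and joins only $\mathit{Core}$ nodes that differ in a fresh rank. Each node has at most one $\kappa$-neighbour of smaller rank. Thus $\mathit{Core}$ splits into finite rooted trees.
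2. Each tree contains every mark exactly once. Only $\mathit{Core}$ nodes are marked, and no node has two marks.
3. Each $\mathit{Core}$ node stores, in fresh symbols, the concept names and ranks that $\Phi^+$ uses at every marked node of its tree.
4. If $\{o,o'\}$ is an extra edge, no node in $I_o$ has a neighbour in $I_{o'}$.
5. The sentence $\Phi^+$ holds once the extra edges are added to every tree.

For item 2, use concept names $B_o$. At each $\mathit{Core}$ node, count its children in $B_o$, adding one if the node is in $I_o$. Require this number to be 1 on $B_o$ and 0 elsewhere, and put all roots in $B_o$. For item 3, require that stored values agree along $\kappa$-edges and are correct at the marked node. By item 4, the added edges supply new neighbours, and by item 3 we know which edge tests they pass. So item 5 is expressed by adjusting the counting thresholds at marked nodes, with exponentially many cases.

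Obtain $Q'$ from $Q$ as follows. Whenever a role $r$ belongs to the link of an extra edge $(o,o')$, in either orientation, allow the path $I_o?\;\kappa^*\;I_{o'}?$ as an alternative to the letter $r$. Then $Q'$ matches a model of $\Phi'$ iff $Q$ matches after the extra edges are added.

The graph $\mathcal G'$ without its extra edges expands to the required model for its skeleton. Conversely, take a required model and add the extra edges. The result satisfies $\Phi$ and has no match of $Q$. Walks along $\kappa$ stay within one tree, where marks are unique. So the marked nodes of any tree form a match of $P$. ∎

**The Containing Query.** We use the following result, which is closely related to theorems of Ash (1991) and of Ribes and Zalesskii (1993).

**Theorem** (Herwig and Lascar 2000, Theorem 3.3). *Let $H_1,\dots,H_n$ be finitely generated subgroups of a free group $\mathbb F$ of finite rank. Consider a finite system of equations $xgH_i=yg'H_i$, with unknowns $x,y$ and constants $g,g'\in\mathbb F$. If it has no solution in $\mathbb F$, then there are subgroups $H_i'\supseteq H_i$ of finite index such that it still has no solution when each $H_i$ is replaced by $H_i'$.*

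The original statement has a constant factor on one side only. Our form follows by adding unknowns and using the trivial subgroup.

The next lemma replaces a conjunctive query by a single automaton. Reading a strongly connected component as a group is an idea from profinite topology (Pin and Reutenauer 1991). The patterns in the proof resemble the usual tree automata for conjunctive path queries.

**Lemma 6.** *Let $q(x_1,x_2)$ be a UC2RPQ without individuals. In exponential time one can compute a local sentence $\Psi_q$, using fresh concept names and ranks but no fresh roles, and a path automaton $\mathbf A_q$, such that:*

*(i) Every finite ranked graph expands to a model of $\Psi_q$ in which all pairs accepted by $\mathbf A_q$ are answers to $q$.*

*(ii) Every finite connected model $\mathcal G$ of $\Psi_q$ has a finite connected cover $h:\mathcal G'\to\mathcal G$ such that $\mathbf A_q$ accepts $(h(a),h(b))$ for every answer $(a,b)$ to $q$ in $\mathcal G'$.*

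*Proof.* We may assume $x_1\neq x_2$. Let $Z$ be the set of variables of $q$, and $\mathit{St}$ the disjoint union of the state sets of its automata.

*The sentence.* Give each position $(a,p)$ a rank $f_p(a)$. The first part of $\Psi_q$ says that no step decreases this rank. A step is *flat* if it preserves the rank. An *extended step* is a step or the reverse of a flat step.

A *pattern* consists of a set $Y\subseteq Z$ and a binary relation on $(Y\cup\{\circ\})\times\mathit{St}$. It *holds at $a$* if $Y$ can be placed on nodes, with $\circ$ on $a$, so that each related pair of positions is joined by a walk of extended steps. The following rules produce patterns that hold.

- **Start.** At each node we have the pattern with $Y=\emptyset$ that lists the extended steps made there by node tests. For each $z\in Z$ we also have $\mathit{here}(z)$, which relates $(z,p)$ and $(\circ,p)$ in both directions for every $p$.
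- **Glue.** Two patterns at one node, with disjoint variable sets, yield the reflexive-transitive closure of their union.
- **Shift.** A pattern at $a$ yields one at each neighbour $b$. Rename $\circ$ to $\bullet$, and add the extended steps along the edge, with $\bullet$ standing for $a$ and $\circ$ for $b$. Take the reflexive-transitive closure and delete all pairs mentioning $\bullet$.

The sentence $\Psi_q$ has a concept name $[\pi]$ for each of the exponentially many patterns $\pi$. Its second part says that these are closed under the three rules.

*The automaton.* Apart from the final state, the states of $\mathbf A_q$ are patterns. It starts in $\mathit{here}(x_1)$. It may glue its state with any $\pi$ such that $[\pi]$ holds at the current node, and it may move to a neighbour while shifting its state. It may stop if gluing with $\mathit{here}(x_2)$ gives a pattern that witnesses some disjunct of $q$. This means that, for each atom from $z$ to $z'$ with initial state $p$ and final state $p'$, the pattern relates $(z,p)$ to $(z',p')$.

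*Proof of (i).* Number the strongly connected components of the graph of positions in topological order, and use these numbers as ranks. Flat steps then stay inside components, so extended steps add no reachability. Let $[\pi]$ be the set of nodes at which $\pi$ holds. The rules are sound, so $\Psi_q$ is true. Along a walk of $\mathbf A_q$, the state always holds at the current node, with $x_1$ placed at the start of the walk. Hence every accepted pair is an answer.

*The case of trees.* Suppose that a possibly infinite model of $\Psi_q$ is a tree, and that $(a,b)$ is an answer to $q$ when extended steps are allowed. We claim that $\mathbf A_q$ accepts $(a,b)$.

Fix a finite subtree containing the match and its walks. For a rooted part of this subtree, let its *full pattern* record all walks within the part between the root and the variables placed there. A walk splits at its visits to a cut node. Therefore gluing the full patterns of two parts that share only their root gives the full pattern of their union. Likewise, shifting and then gluing with start patterns extends a part by one edge. By induction, $[\pi]$ holds at the root of any part with full pattern $\pi$. The same is true if $x_1$ and $x_2$ are omitted from the patterns.

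Now let $\mathbf A_q$ follow the simple path from $a$ to $b$. At each node, it glues in the full pattern of everything attached to the path there, omitting $x_1$ and $x_2$. Gluing with $\mathit{here}(x_2)$ at the end gives the full pattern of the whole subtree. This proves the claim.

*Proof of (ii).* By passing to a component of the bipartite double cover, assume that $\mathcal G$ has no loops. Fix a spanning tree, and let $\mathbb F$ be the free group on the other edges. Label each ordered pair of neighbours by $\omega(a,b)=\omega(b,a)^{-1}$, using $1$ on tree edges and the corresponding generator or its inverse elsewhere. For a normal subgroup $N$, let $\mathcal G_N$ have nodes $(a,gN)$, with an edge to $(b,g\,\omega(a,b)N)$ for each neighbour $b$ of $a$. This is a connected cover of $\mathcal G$, and $\mathcal G_{\{1\}}$ is a tree.

The *label* of a walk in $\mathcal G$ is the product of its edge labels. Call a walk *flat* if it consists of flat steps and their reverses. Flat walks partition the positions of $\mathcal G$ into components. In a component $D$, fix a base position. The labels of closed flat walks at the base form a subgroup $H_D$, which is finitely generated because $D$ is finite. For $u\in D$, let $w_u$ be the label of some flat walk from the base to $u$.

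The labels of flat walks from $u$ to $u'$ form exactly the set $w_u^{-1}H_Dw_{u'}$. So in the tree, a flat walk joins $u$ at coordinate $g$ to $u'$ at coordinate $g'$ iff
$$g\,w_u^{-1}H_D=g'\,w_{u'}^{-1}H_D. \tag{$*$}$$
In $\mathcal G_N$, such a walk implies the same equation with $H_DN$ in place of $H_D$.

Consider a match of $q$ in some $\mathcal G_N$. Ranks increase at non-flat steps, so each of its walks has fewer than $|\mathcal G|\cdot|\mathit{St}|$ such steps. The *scheme* of the match records its disjunct, the projections of its variables to $\mathcal G$, and the projected sequence of non-flat steps for each atom. There are finitely many schemes over all $N$.

For each scheme, form a system with an unknown for the coordinate of every variable and of the source of every non-flat step. Include equation $(*)$ for each flat segment, including empty ones. Each end of a segment has as its coordinate an unknown, possibly multiplied by an edge label. The system therefore has the form required by the Herwig–Lascar theorem.

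Call a scheme *bad* if $\mathbf A_q$ does not accept its images of $(x_1,x_2)$ in $\mathcal G$. The system of a bad scheme has no solution in $\mathbb F$. Indeed, a solution gives a match with extended steps in the tree, hence an accepting walk of $\mathbf A_q$ there, and this walk projects to $\mathcal G$.

For each bad scheme, choose subgroups $H'_D\supseteq H_D$ of finite index for which its system remains unsolvable. Let $N$ be a normal subgroup of finite index contained in all of them. Since $H_DN\subseteq H'_D$, no match in $\mathcal G_N$ has a bad scheme. Take $\mathcal G'=\mathcal G_N$. ∎

**Proposition 7.** *From a local sentence $\Phi$ and a Boolean regular query $Q$ without individuals, one can compute a local sentence $\Phi^*$ with the following property. The sentence $\Phi$ has a finite model with a node in $\mathit{Core}$ and no match of $Q$ iff $\Phi^*$ has a finite model with a node in $\mathit{Core}$. For a UC2RPQ, the time is polynomial in $|\Phi|$ and exponential in $|Q|$.*

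*Proof.* Suppose that $Q$ has nested definitions, and let $q$ be the first. Add $\Psi_q$ to $\Phi$. Replace the letter $q$ by a copy of $\mathbf A_q$, and its inverse by a reversed copy.

By (i) and monotonicity of queries, a model for the old instance expands to one for the new instance. Conversely, given a model for the new instance, take the component of a $\mathit{Core}$ node and its cover from (ii). The cover satisfies $\Phi$ and has a $\mathit{Core}$ node. A match of the old query in the cover would project to a match of the new query.

Repeat this until $Q$ is a UC2RPQ. Then give it two unused free variables, add $\Psi_Q$, and require that $\mathbf A_Q$ accept no pair. The same argument shows that this last step is correct. ∎

## 6 Complexity Results

It remains to decide local sentences. Linear equations are the standard tool for finite models with counting (Lutz, Sattler and Tendera 2005). Here the equations are indexed by tuples of ranks, so there are infinitely many.

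**Linear Systems over Ordered Tuples.** A *system* has finitely many *sorts*, each a copy of $(\mathbb Q,<)$, and finitely many *rules*. A rule has finitely many sorted variables, linearly ordered within each sort, and an *effect*. The effect is an integer combination of terms $c(x_1,\dots,x_j)$. Each symbol $c$ has fixed argument sorts, and its arguments are distinct variables, listed sort by sort in increasing order. The *dimension* is the largest arity of a symbol.

An *instance* $\tau$ of a rule assigns values to its variables, respecting their order. Its effect $v(\tau)$ lies in the rational vector space $V$ whose basis consists of the ground terms. A *balance* is a finite family of instances, with positive rational weights, whose weighted effects sum to zero. A rule is *usable* if one of its instances occurs in a balance.

Hofman and Lasota (2018) solved such problems in dimension one, and Ghosh, Hofman and Lasota (2023) solved them for unordered values. Tests (b) and (c) below generalise the forward and backward firing conditions for continuous Petri nets (Fraca and Haddad 2015).

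The *derived system* at a sort $\sigma$ has a rule $(t,x)$ for each rule $t$ and each of its variables $x$ of sort $\sigma$. This rule deletes $x$ and puts the smaller and larger variables of sort $\sigma$ into two separate sorts. Its effect retains only the terms containing $x$, with $x$ deleted and its argument position recorded in the symbol. The dimension drops by at least one. A derived balance amounts to a weighted family of instances, all assigning a common value $a$ to their distinguished variable, in which the terms containing $a$ cancel.

For a set $\mathcal R$ of rules and $t\in\mathcal R$, consider three tests.

- **(a)** The rule $t$ has positive weight in a nonnegative combination of rules from $\mathcal R$ whose effects cancel after all arguments are erased.
- **(b)** For each sort $\sigma$, put $E_0=\emptyset$. Restrict the derived system to the pairs $(t',x)$ such that $t'\in\mathcal R$ and $(t',y)\in E_j$ for all $y>x$ of sort $\sigma$. Let $E_{j+1}$ be the usable rules of this restriction. These sets increase. The test requires every pair $(t,x)$ with $x$ of sort $\sigma$ to appear in some $E_j$.
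- **(c)** The same holds with $y<x$ in place of $y>x$.

**Lemma 8.** *Every rule occurring in a balance over $\mathcal R$ passes the tests. Conversely, if all rules of $\mathcal R$ pass, then each occurs in a balance over $\mathcal R$.*

For the first statement, erasing arguments gives (a). For (b), list the values of sort $\sigma$ in the balance as $a_1>a_2>\cdots$. The instances containing $a_j$ form a derived balance, and their larger variables have values among $a_1,\dots,a_{j-1}$. By induction, their pairs lie in $E_j$. Test (c) is symmetric.

The converse is proved in the appendix. In outline, an unusable rule yields an order on $V$ that is invariant under changes of values. If some effect has greatest order of magnitude, test (a) fails. Otherwise the magnitudes are governed by one variable per rule, and test (b) or (c) fails.

**Corollary 9.** *The usable rules of a system of size $m$ and dimension $d$ can be computed in time $m^{O((d+1)^2)}$.*

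*Proof.* In dimension zero, usability is test (a), which is a linear program. Otherwise, repeatedly delete rules that fail a test. By Lemma 8, exactly the usable rules remain. A call makes polynomially many recursive calls of smaller dimension, and at recursion depth $i$ the system has size $m^{O(i+1)}$. ∎

**Finite Satisfiability of Local Sentences.** We encode each node as a chain that lists its neighbours.

*Proof of Theorem 2.* Let the sentence be $\forall x\,\beta(x)$, with $k$ ranks. A *label* $\ell$ is a set of concept names together with a tuple in $\mathbb Q^k$. A *dart* is a triple $e=(\ell,\rho,\ell')$, where $\rho$ is a nonempty link. Its reverse is $\bar e=(\ell',\rho^-,\ell)$. A *tally* $\gamma$ holds a counter for each counting formula in $\beta$, capped at its threshold. Write $\gamma+e$ for the tally after counting the dart $e$. Use one sort and the effects
$$\begin{array}{ll}
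\text{start:}& \mathit{chain}(\ell,0,z),\\
\text{next:}& -\mathit{chain}(\ell,\gamma,z)+\mathit{chain}(\ell,\gamma+e,z')+\mathit{dart}(e)-\mathit{dart}(\bar e),\\
\text{end:}& -\mathit{chain}(\ell,\gamma,z).
\end{array}$$
In the second line, $e$ starts with $\ell$ and $z<z'$. In the third, $\ell$ and $\gamma$ make $\beta$ true.

Take one rule for each choice of the finite data and of the order type of the rationals. Represent a tuple of rationals by its distinct values in increasing order, putting its order type into the symbol. The system has exponential size and dimension at most $2k+1$. We claim that the required model exists iff some start rule whose label contains $A$ is usable.

A finite model gives a balance: each node contributes a start, a next instance for each neighbour, and an end.

Conversely, scale a balance to even integer weights. Match each produced chain term with a consumed copy. Since $z$ increases, no cycles arise, so the instances split into chains from a start to an end. Regard each chain as a node. Every dart occurs as often as its reverse, and a dart equal to its reverse occurs an even number of times. So the occurrences can be paired into edges, numbered $1,\dots,M$ and oriented arbitrarily.

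To remove loops and parallel edges, take nodes $(a,g)$ with $g\in\mathbb Z_3^M$. If edge $i$ leads from $a$ to $b$, join $(a,g)$ to $(b,g+\mathbf e_i)$ by its link, where $\mathbf e_i$ is the $i$-th unit vector. Distinct dart occurrences at a node now lead to distinct neighbours. Thus every node has the tally of its chain and satisfies $\beta$. Corollary 9 gives the time bound. ∎

**Containment and Entailment.** We can now combine the translations.

*Proof of Theorem 1.* Propositions 4, 5 and 7 reduce non-containment to finitely many instances of Theorem 2. If $Q$ is a UC2RPQ, there are exponentially many instances, each of exponential size. This gives the 2ExpTime upper bound.

Conjunctive query entailment in $\mathcal{ALCI}$ is 2ExpTime-hard (Lutz 2008) and coincides with finite entailment (Bárány, Gottlob and Otto 2014). An $\mathcal{ALCI}$ TBox is a non-recursive document with a target on $\top$, so the lower bound follows. ∎

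The same upper bound holds for the other two problems of Section 3 when the queries are UC2RPQs. We also obtain a result about ontologies.

**Corollary 10.** *Finite entailment of UC2RPQs, and of conjunctive queries, from $\mathcal{SHIQ}$ knowledge bases is 2ExpTime-complete. Finite entailment of regular queries is decidable.*

*Proof.* Read each data graph as its closure under the role inclusions and transitivity axioms. Every finite model is its own closure. In the closure, a role $r$ is defined by the regular expression
$$\bigcup_{r'\sqsubseteq^* r}r'\ \cup\bigcup_{t\sqsubseteq^* r,\ t\text{ transitive}}\Big(\bigcup_{r'\sqsubseteq^* t}r'\Big)^{+}.$$
Substitute these expressions into the query and the TBox. Number restrictions use simple roles, whose expressions are unions of roles. An existential restriction along a regular expression is defined by positive recursion, and a universal one by negating such a definition. So the TBox becomes a stratified document, whose well-founded model is the intended two-valued one. The ABox supplies facts and targets. If names are not assumed distinct, try all identifications. The lower bound is the one above. ∎

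## 7 Conclusion and Discussion

Recursion, inverse roles and counting can all be kept when path queries are compared over finite graphs. For UC2RPQs, doing so costs no more than conjunctive query entailment in $\mathcal{ALCI}$.

Our documents allow individuals in targets and queries, but not inside shape expressions. This restriction cannot simply be dropped. The reduction in Corollary 10 would then apply to $\mathcal{SHOIQ}$, where finite entailment of unions of conjunctive queries is undecidable (Rudolph 2016).

Two questions remain. First, our procedure spends an exponential on each nested definition of a regular query, and we do not know the exact complexity of that case. Second, it would be interesting to extend Lemma 6 to monadic Datalog with parameters, where the cycles a query can use may depend on the values of other variables.

## Appendix: Proof of the Converse in Lemma 8

Consider only rules from $\mathcal R$. Suppose that all pass the tests but some rule is unusable. An *automorphism* applies an order automorphism to each sort. Automorphisms preserve balances and act transitively on the instances of each rule.

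A *move* changes the value of one variable without reaching or passing another value of its sort in the instance. Any two instances of a rule are connected by moves: follow the line segment between them in sufficiently small steps.

**An Invariant Order.** Let $\Gamma$ be the cone generated by the effects of all instances. An instance occurs in a balance iff its effect lies in $\Gamma\cap-\Gamma$. The cone induces a partial order on $V/(\Gamma\cap-\Gamma)$. By Zorn's lemma, this extends to a total order compatible with addition and positive scalars. Every vector thereby gets a sign. All effects are nonnegative, and those of unusable rules are positive.

We make the signs invariant by the usual construction of indiscernibles. Fix a nonprincipal ultrafilter on $\mathbb N$. For $w\in V$, list its values sort by sort in increasing order, and let $w[n_1,\dots,n_r]$ result from replacing them by $n_1<\dots<n_r$. The new sign of $w$ is the sign that $w[n_1,\dots,n_r]$ has for almost all $n_1$, almost all $n_2$, and so on.

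Listing additional values does not change the result. Hence finitely many vectors always take their new signs simultaneously under a single substitution. The new signs therefore retain all the properties above, and they are invariant under automorphisms. Write $\le$ for the resulting total preorder.

Let $X$ be the nonempty set of instances with positive effect. Write $\tau\ll\tau'$ if $n\,v(\tau)<v(\tau')$ for all $n\in\mathbb N$. On $X$, let $\tau\preceq\tau'$ mean that $\tau'\ll\tau$ fails. This is an invariant total preorder, whose classes we call *magnitudes*.

**Case 1: Some $\tau_0\in X$ Has Greatest Magnitude.** On the span of the effects, define
$$f(w)=\sup\{\lambda\in\mathbb Q:\lambda\,v(\tau_0)\le w\}.$$
This is a real-valued $\mathbb Q$-linear map. It is positive on effects of greatest magnitude and zero on all other effects.

We claim that $f$ takes a constant value $f_t$ on the effects of each rule $t$. Having greatest magnitude is invariant, so only rules of greatest magnitude need checking. For two instances of such a rule, the ratio of their $f$-values is invariant under automorphisms. Obtain $\tau'$ from $\tau$ by moving one variable up, and $\tau''$ by moving it further. The pairs $(\tau,\tau')$, $(\tau',\tau'')$ and $(\tau,\tau'')$ have the same order type. Their common ratio $\lambda>0$ satisfies $\lambda^2=\lambda$, so it is 1. The claim follows.

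Extend $f$ to a $\mathbb Q$-linear map on $V$. Choose a linear map $L:\mathbb R^{\mathbb N}\to\mathbb R$ that sends each eventually constant sequence to its limit. For each symbol $c$ put
$$\bar f(c)=L_{n_1}\cdots L_{n_j}\,f\big(c(n_1,\dots,n_j)\big),$$
where $L_n$ acts on the index $n$. Only increasing tuples matter, because $L$ ignores finitely many entries.

For the instance of $t$ with values $n_1<\dots<n_r$, the effect has $f$-value $f_t$. Apply $L_{n_1}\cdots L_{n_r}$ to this identity. Each $L_{n_i}$ leaves terms not containing $n_i$ unchanged. Hence $f_t$ is the value of $\bar f$ on the effect of $t$ with arguments erased.

Adding the combinations from test (a) gives weights $\lambda_t>0$, for all $t$, under which the erased effects cancel. Thus $\sum_t\lambda_tf_t=0$. But all $f_t$ are nonnegative and one is positive, a contradiction.

**Case 2: There Is No Greatest Magnitude.** Call a rule *cofinal* if its instances are cofinal in $X$. There is such a rule, since there are finitely many rules. If $t$ is cofinal and $t'$ is not, then some instance of $t$ is $\gg$ all instances of $t'$. By invariance, every instance of $t$ is.

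The following claim is a form of the canonical Ramsey theorem for orders.

*Claim.* There is a sort $\sigma$, and a variable $x_t$ of sort $\sigma$ for each cofinal rule $t$, such that, after possibly reversing the order of $\sigma$,
$$\tau'(x_{t'})<\tau(x_t)\quad\text{implies}\quad\tau'\ll\tau$$
for all instances $\tau,\tau'$ of cofinal rules $t,t'$.

*Proof.* First fix a cofinal rule $t$. By invariance, moving a given variable upwards always increases, always decreases, or always preserves the magnitude. Call the variable *active* in the first two cases, and call its increasing direction *forward*. Some variable is active, as otherwise all instances of $t$ would have the same, and thus the greatest, magnitude.

For distinct active variables $x,y$, move $x$ forward and $y$ backward through disjoint intervals. The change in magnitude does not depend on the choices made. It is strict, since moving $x$ slightly further increases the magnitude without changing the order type of the pair of instances. Say that $x$ *beats* $y$ if the magnitude increases. Reversing the moves shows that exactly one of $x,y$ beats the other. Composing moves shows that beating is transitive. Let $x_t$ be the active variable that beats all others.

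Now take two instances of $t$, with $x_t$ further forward in the second. Follow the segment between them in small steps. Split each step so that the move of every other variable is paired with a part of the forward move of $x_t$. Every part increases the magnitude. So the first instance is $\ll$ the second, whatever the other variables do.

Next take instances $\tau,\tau'$ of cofinal rules $t,t'$. Suppose that $x_{t'}$ has a different sort from $x_t$, or that $\tau'(x_{t'})$ lies strictly behind $\tau(x_t)$ in the direction of $x_t$. We show $\tau'\ll\tau$. Otherwise $\tau\preceq\tau'$. There are automorphisms $g$ that fix $\tau'(x_{t'})$ and move $\tau(x_t)$ arbitrarily far forward. The instances $g\tau$ are then cofinal in $X$. Yet $g\tau\preceq g\tau'\ll\tau''$, where $\tau''$ is any fixed instance of $t'$ with $x_{t'}$ further forward than in $\tau'$. This makes $\tau''$ greatest, a contradiction.

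If $x_t$ and $x_{t'}$ had different sorts or opposite directions, applying this observation both ways would give instances with $\tau'\ll\tau\ll\tau'$. So all sorts and directions agree. ∎

Assume the direction is upwards and use test (b) for $\sigma$; otherwise use test (c). Choose the least $j$ such that $E_{j+1}$ contains a pair $(t,x_t)$ with $t$ cofinal. Take a derived balance witnessing this. It consists of instances $\tau_i$ with weights $\lambda_i>0$, whose distinguished variables have a common value $a$. Let $\tau_1$ be an instance of $t$ distinguished at $x_t$.

If $\tau_i$ is an instance of a cofinal rule $t'$, then $\tau_i(x_{t'})\le a$. Otherwise $x_{t'}$ would exceed the distinguished variable, which would put $(t',x_{t'})$ in $E_j$.

Choose $a'>a$ below all larger values of sort $\sigma$ in these instances, and obtain $\tau_i'$ by replacing $a$ with $a'$. The terms containing $a$ cancel, as do those containing $a'$. Therefore
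$$\sum_i\lambda_i\,v(\tau_i)=\sum_i\lambda_i\,v(\tau_i')\ \ge\ \lambda_1\,v(\tau_1').$$
But every $\tau_i$ satisfies $\tau_i\ll\tau_1'$, by the claim if its rule is cofinal and by the opening observation of this case otherwise. So the left-hand side is smaller than $\lambda_1v(\tau_1')$. This contradiction completes the proof. ∎
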